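\documentclass{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\bks}{\backslash}
\newcommand{\inpro}[1]{\langle#1\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ideal}{Ideal}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Hierarchical zonotopal spaces by division}
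\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holtz, Ron and Xu attached to a linear map $X$ two hierarchies of polynomial
spaces, the semi-external and the semi-internal. They showed that each space is
the kernel of an explicit ideal, has a combinatorial Hilbert series, and is dual
to the least space of a set of vertices of a hyperplane arrangement.

We give short, self-contained proofs of these theorems for both hierarchies. The
main tool is a division algorithm that assigns an independent subset of $X$ to
every nonzero polynomial. The semi-internal case requires, in addition, one
interpolation formula of Lagrange type. The central, external and internal
theorems of zonotopal algebra are not assumed; they come out as special cases.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

This article concerns the polynomial ideals of zonotopal algebra, and how little
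is needed in order to compute their kernels. We first fix the setting.

Let $X=(x_1\prec\dots\prec x_N)$ be an ordered multiset of nonzero vectors that
span $\R^n$. Equal vectors in different positions count as different elements.
We write $\I(X)$ for the independent subsets of $X$, and $\B(X)$ for the bases
among them. The hyperplanes spanned by subsets of $X$ are the {\bf facet
hyperplanes}. They form the set $\CF(X)$, and $\eta_F\ne0$ is a normal to
$F\in\CF(X)$. The {\bf multiplicity} of a subspace $S\subset\R^n$ is
$$m(S):=\#(X\bks S).$$
Let $\Pi:=\C[t_1,\dots,t_n]$, and let $\Pi_j^0$ be its homogeneous component of
degree $j$. Put
$$p_x(t):=x\cdot t,\qquad p_Y:=\prod_{y\in Y}p_y,\qquad D_x:=p_x(D),\qquad
\inpro{p,q}:=(p(D)q)(0).$$
The {\bf kernel} of a homogeneous ideal consists of the $f\in\Pi$ with $p(D)f=0$
for all $p$ in the ideal. It is, degree by degree, the annihilator of the ideal
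under $\inpro{\cdot,\cdot}$, and so it determines the ideal. We shall often use
the following consequence of the product rule: if $\eta_1,\dots,\eta_k\perp S$,
then
\begin{equation}\label{eq:leibniz}
D_{\eta_1}\cdots D_{\eta_k}\,p_Y=
\begin{cases}
0,& \#(Y\bks S)<k,\\
{\rm const}\cdot p_{Y\cap S},& \#(Y\bks S)=k.
\end{cases}
\end{equation}

The {\bf central} objects of the theory are
\begin{align*}
\CP(X)&:=\spn\{p_Y:\ Y\subset X,\ \rank(X\bks Y)=n\},\\
\CJ(X)&:=\Ideal\{p_Y:\ Y\subset X,\ \rank(X\bks Y)<n\},\\
\CI(X)&:=\Ideal\{p_{\eta_F}^{m(F)}:\ F\in\CF(X)\}.
\end{align*}
It is classical \cite{AS,BDR,DM,DR} that
\begin{equation}\label{eq:central}
\CP(X)=\ker\CI(X),\qquad \CP(X)\oplus\CJ(X)=\Pi,
\end{equation}
and that $\dim\CP(X)=\#\B(X)$. Holtz and Ron \cite{HR} found an external and an
internal analogue, in which the exponents $m(F)$ are raised or lowered by one.
Holtz, Ron and Xu \cite{HRX} then filled the gaps on both sides of the central
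case. Their main results, \cite[Theorems 2.6, 3.4 and 3.5]{HRX}, are contained in
Theorems~\ref{th:ext} and~\ref{th:int} below. We prove these from scratch,
obtaining \eqref{eq:central} on the way.

\subsection{The least map}

For a finite $V\subset\R^n$, let $\Exp(V)$ be the span of the exponentials
$t\mapsto e^{v\cdot t}$, $v\in V$. Denote by $f_\downarrow$ the nonzero
homogeneous term of lowest degree in the Taylor series of $f$ at the origin. The
{\bf least space} of $V$ is
$$\Pi(V):=\spn\{f_\downarrow:\ 0\ne f\in\Exp(V)\}.$$
Let $\CH(X,\lambda)$ be the arrangement of the hyperplanes $p_x=\lambda_x$,
$x\in X$. We take it to be {\bf simple}: any $k$ of the hyperplanes intersect in
codimension $k$ or not at all. Each $B\in\B(X)$ then determines a vertex $v_B$,
and distinct bases give distinct vertices. For $\B'\subset\B(X)$, set
$$V(\B'):=\{v_B: B\in\B'\},\qquad
\CJ_{\B'}(X):=\Ideal\{p_Y:\ Y\subset X\text{ meets every }B\in\B'\}.$$
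The next lemma reduces each duality statement to two one-sided estimates. The
argument is that of de~Boor and Ron \cite{BR90,BR91}, and it is used in the same
way in \cite{HR,HRX}.

\begin{lemma}\label{lem:dual}
Let $\CJ:=\CJ_{\B'}(X)$ and $\CD:=\ker\CJ$. Suppose that a subspace
$P\subset\Pi$ satisfies
$$P+\CJ=\Pi\qquad\text{and}\qquad\dim P\le\#\B'.$$
Then $\dim P=\dim\CD=\#\B'$, $\ \CD=\Pi(V(\B'))$, $\ P\oplus\CJ=\Pi$, and
$p\mapsto\inpro{p,\cdot}$ is an isomorphism from $P$ onto $\CD^*$.
\end{lemma}

\begin{proof}
Put $V:=V(\B')$. Filtering $\Exp(V)$ by the order of vanishing at $0$ produces
the graded space $\Pi(V)$, so $\dim\Pi(V)=\dim\Exp(V)=\#\B'$. If $Y$ meets every
$B\in\B'$, then $\prod_{y\in Y}(D_y-\lambda_y)$ annihilates every
$f\in\Exp(V)$. The term of degree $\deg f_\downarrow-\#Y$ in this identity reads
$p_Y(D)f_\downarrow=0$. Hence $\Pi(V)\subset\CD$.

Since $\CD$ is orthogonal to $\CJ$ and $P+\CJ=\Pi$, the pairing embeds $\CD$ in
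$P^*$. Thus
$$\#\B'=\dim\Pi(V)\le\dim\CD\le\dim P\le\#\B'.$$
So equality holds throughout, and the pairing between $P$ and $\CD$ is perfect.
Finally, $P\cap\CJ$ is orthogonal to $\CD$, and is therefore $0$.
\end{proof}

\subsection{Hilbert series and division}

The Hilbert series of zonotopal spaces are expressed through the {\bf valuation}
of an independent set $I$:
$$X(I):=\{x\in X\bks I:\ x\notin\spn\{b\in I: b\prec x\}\},\qquad
Q_I:=p_{X(I)},\qquad \val(I):=\#X(I).$$
The sets $X(I)$ arise naturally when one tries to divide a polynomial by
$p_{x_1},\dots,p_{x_N}$ in turn.

\begin{definition}
Given $0\ne f\in\Pi$, we construct subspaces $W_i\subset\R^n$ and nonzero
polynomials $f_i$ on $W_i$, starting from $W_0:=\R^n$ and $f_0:=f$. At step
$i=1,\dots,N$, let $H_i:=W_{i-1}\cap x_i^\perp$.
\begin{itemize}
\item If $f_{i-1}$ vanishes identically on $H_i$ (which forces
$H_i\ne W_{i-1}$), {\bf divide}: $W_i:=W_{i-1}$, $f_i:=f_{i-1}/p_{x_i}$.
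\item Otherwise, {\bf restrict}: $W_i:=H_i$, $f_i:=f_{i-1}|_{H_i}$.
\end{itemize}
The {\bf index} of $f$ is $I_f:=\{x_i: W_i\ne W_{i-1}\}$, and its {\bf remainder}
is $f_N$.
\end{definition}

By construction, $W_i=\{b\in I_f: b\preceq x_i\}^\perp$. Hence $I_f$ is
independent, and the remainder is a nonzero polynomial on $I_f^\perp$. Step $i$
is a restriction exactly when $x_i\in I_f$ or $x_i\perp W_{i-1}$. In other words,
{\em the algorithm divides precisely at the vectors of $X(I_f)$.}

For a nonzero polynomial $g$ on a subspace that contains $\eta$, let
$\deg_\eta g$ be the largest $k$ with $D_\eta^kg\ne0$. This degree is additive on
products.

\begin{lemma}\label{lem:div}
\hfill
\begin{enumerate}
\item If $I\in\I(X)$ and $g\in\Pi$ does not vanish identically on $I^\perp$, then
$Q_Ig$ has index $I$ and remainder $g|_{I^\perp}$.
\item Let $U'\subset U$ be subspaces of $\Pi$. If every nonzero $f\in U$ has the
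same index and the same remainder as some member of $U'$, then $U'=U$.
\item If $f\ne0$ and $\eta\in W_k$, then
$\deg_\eta f\ge\#\{i\le k:\ x_i\cdot\eta\ne0\}+\deg_\eta f_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We check by induction that step $i$ ends with
$W_i=\{b\in I: b\preceq x_i\}^\perp$ and with $f_i$ the restriction to $W_i$ of
$g\prod_{x\in X(I),\,x\succ x_i}p_x$. If $x_i\in X(I)$, then $p_{x_i}$ is a factor
of $f_{i-1}$, and we divide by it. Otherwise
$H_i=\{b\in I: b\preceq x_i\}^\perp$. None of the remaining factors vanishes
identically on this space, so we restrict.

2. Record the steps taken for $f$ as a word in $\{0,1\}^N$, with $1$ for a
division. Suppose that $U'\ne U$, and choose $f\in U\bks U'$ with the
lexicographically largest word. Take $g\in U'$ with the same index, hence the
same word, and the same remainder. Put $h:=f-g\in U\bks U'$. As long as $h$ takes
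the same steps as $f$, we have $h_i=f_i-g_i$. This cannot last to the end, since
$f_N-g_N=0$. Nor can it first fail at a step where $f$ and $g$ divide, since $h$
then divides too. So at the first difference $f$ restricts and $h$ divides,
contrary to the choice of $f$.

3. Let $i\le k$, so that $\eta\in W_i$. If step $i$ is a restriction, then
$x_i\cdot\eta=0$, and $\deg_\eta$ does not increase. If it is a division, then
$\deg_\eta$ drops by one when $x_i\cdot\eta\ne0$, and is unchanged otherwise.
\end{proof}

\begin{example}
Let $X=(e_1,e_2,e_1+e_2)$ and $f=t_1(t_1+3t_2)$. We divide by $t_1$, restrict to
$t_2=0$, and divide again. The word is $101$, the index is $\{x_2\}$, and the
remainder is $1$. Subtracting $Q_{\{x_2\}}=t_1(t_1+t_2)$ leaves
$2t_1t_2=2Q_{\{x_3\}}$, whose word is $110$.
\end{example}

\subsection{Earlier proofs}

The proofs in \cite{HRX} take the central and external theorems as known. The
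hardest step, \cite[Lemma 3.6]{HRX}, extends an argument from \cite{HR}. It
modifies several factors of each $Q_B$ simultaneously, and tests the result
against every facet hyperplane in a three-case analysis.

Lenz \cite{L12} identified the semi-external spaces as kernels by deletion and
contraction on a matroid together with an upper set of its flats, following
Ardila and Postnikov \cite{AP}. His theorem covers further spaces, but not the
semi-internal spaces of \cite{HRX} in general. In \cite{L16} he proved a general
duality theorem for spans of polynomials $Q_B$; the semi-internal spaces need not
be such spans. Recently, Crowley and Larson \cite{CL} recovered the dimension
formulas in many cases from vanishing theorems on augmented wonderful varieties.
They also report that an explicit basis for the internal space is given in
Gillespie's thesis \cite{G}, which we have not compared with
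Remark~\ref{rem:basis}.

Our two tools have recognizable ancestors. The two operations of the division
algorithm correspond to the two maps in the deletion--contraction sequence of
\cite{AP,L12}. Their iteration resembles the iterated residues of \cite{Sz,BV},
and Lemma~\ref{lem:div}(2) is the usual leading-term argument. The gain from
running the algorithm on an arbitrary polynomial is that no minors, loops or base
cases are needed, and that one lemma handles both the $\CI$-ideals and the
$\CJ$-ideals.

The idea of correcting a polynomial modulo a $\CJ$-ideal comes from
\cite{HR,HRX}. In Lemma~\ref{lem:corr} we make the correction for one vector at a
time, by a {\em linear operator}. Such an operator can be tested separately on
each of the spaces whose intersection is the semi-internal space. This removes
the case analysis.

\section{Semi-external zonotopal spaces}

\subsection{A review of the definitions}

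Fix an ordered basis $B_0$ of $\R^n$ and put $X':=X\sqcup B_0$. Each $I\in\I(X)$
is completed greedily to a basis of $X'$:
$$\ex(I):=I\cup\{b\in B_0:\ b\notin\spn(I\cup\{b'\in B_0: b'\prec b\})\}.$$
The map $\ex$ is injective, since $\ex(I)\cap X=I$. Vertices in this section are
those of a simple arrangement $\CH(X',\lambda)$. For a subspace $S$, let
$\Pi_j^0(S^\perp)$ be the span of the products of $j$ forms $p_\eta$ with
$\eta\perp S$.

\begin{definition}[\cite{HRX}]
A family $\B(X)\subset\I'\subset\I(X)$ is {\bf semi-external} if it contains
every independent set whose span contains a member of $\I'$. For such a family,
let $S(X,\I'):=\{\spn I: I\in\I(X)\bks\I'\}$ and
\begin{align*}
\CP_+(X,\I')&:=\spn\{p_Y:\ Y\subset X\text{ is disjoint from some }I\in\I'\},\\
\CI_+(X,\I')&:=\Ideal\{p_{\eta_F}^{m(F)+1}: F\in\CF(X)\}
 +\Ideal\{\Pi^0_{m(S)}(S^\perp): S\in S(X,\I')\},\\
\CJ_+(X,\I')&:=\CJ_{\ex(\I')}(X'),\qquad \CD_+(X,\I'):=\ker\CJ_+(X,\I').
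\end{align*}
\end{definition}

\subsection{Analysis of semi-external zonotopal spaces}

\begin{theorem}\label{th:ext}
Let $\I'$ be semi-external.
\begin{enumerate}
\item The polynomials $Q_I$, $I\in\I'$, are a basis for $\CP_+(X,\I')$. Hence
$$\dim(\CP_+(X,\I')\cap\Pi_j^0)=\#\{I\in\I':\val(I)=j\}.$$
\item $\CD_+(X,\I')=\Pi(V(\ex(\I')))$, and this space has dimension $\#\I'$.
\item $\CP_+(X,\I')\oplus\CJ_+(X,\I')=\Pi$.
\item $\CP_+(X,\I')=\ker\CI_+(X,\I')$.
\item The pairing identifies $\CP_+(X,\I')$ with $\CD_+(X,\I')^*$.
\item Suppose that every member of $S(X,\I')$ lies in a facet hyperplane that
belongs to $S(X,\I')$. Then $\CI_+(X,\I')$ is generated by the powers
$p_{\eta_F}^{m(F)+\varepsilon(F)}$, $F\in\CF(X)$, where $\varepsilon(F):=0$ if
$F\in S(X,\I')$ and $\varepsilon(F):=1$ otherwise.
\end{enumerate}
\end{theorem}

Assertions 1--5 are \cite[Theorem 2.6]{HRX}, and assertion 6 is
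\cite[Theorem 2.8(1)]{HRX}.

\begin{proof}
Let $P:=\spn\{Q_I: I\in\I'\}$. Then $\dim P\le\#\I'$, and
$P\subset\CP_+(X,\I')$ because $X(I)\cap I=\emptyset$.

\smallskip
{\bf Part I: $P=\CP_+(X,\I')=\ker\CI_+(X,\I')$.}
Let $Y\subset X$ be disjoint from some $I\in\I'$. No $S\in S(X,\I')$ contains
$I$, so $\#(Y\bks S)<m(S)$ for these $S$. Also, $\#(Y\bks F)\le m(F)$ for all
$F\in\CF(X)$. By \eqref{eq:leibniz}, $\CP_+(X,\I')\subset\ker\CI_+(X,\I')$.

Now let $0\ne f\in\ker\CI_+(X,\I')$ have index $I$. Given a subspace
$S\supset I$, choose $\eta\perp S$ that is orthogonal to no vector of $X\bks S$.
Lemma~\ref{lem:div}(3), with $k=N$, gives
\begin{equation}\label{eq:deg}
\deg_\eta f\ \ge\ m(S)+\deg_\eta f_N.
\end{equation}
If $S\in S(X,\I')$, then $D_\eta^{m(S)}f=0$, which contradicts \eqref{eq:deg}. So
no member of $S(X,\I')$ contains $I$, and therefore $I\in\I'$. If $S$ is a facet
hyperplane $F\supset I$, then $\deg_{\eta_F}f\le m(F)$, and \eqref{eq:deg} gives
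$D_{\eta_F}f_N=0$. These normals span $I^\perp$, as one sees by extending $I$ to
a basis in $X$. Hence $f_N$ is a constant $c$. Thus $f$ has the same index and
remainder as $cQ_I\in P$, and Lemma~\ref{lem:div}(2) yields
$\ker\CI_+(X,\I')=P$.

Under the hypothesis of assertion 6, the last paragraph needs \eqref{eq:deg} for
facet hyperplanes only. It therefore applies to every $f$ in the kernel of the
subideal generated by the $p_{\eta_F}^{m(F)+\varepsilon(F)}$. So the two ideals
have the same kernel, and coincide.

\smallskip
{\bf Part II: $P+\CJ_+(X,\I')=\Pi$.}
The forms $p_b$, $b\in\ex(I)\bks I$, are coordinates on $I^\perp$. By
Lemma~\ref{lem:div}(1) and (2),
\begin{equation}\label{eq:expand}
\Pi=\sum_{I\in\I(X)}Q_I\cdot\C[\,p_b: b\in\ex(I)\bks I\,].
\end{equation}
Fix $I\in\I(X)$, and suppose that some $J\in\I'$ is disjoint from $X(I)$. Then
$J\subset X\bks X(I)\subset\spn I$. It follows that $I\in\I'$ and that
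$\ex(I)\bks I\subset\ex(J)$. Consequently, $Q_I\in\CJ_+(X,\I')$ if
$I\notin\I'$, while $Q_Ip_b\in\CJ_+(X,\I')$ for every $I$ and every
$b\in\ex(I)\bks I$. Modulo $\CJ_+(X,\I')$, all that remains of
\eqref{eq:expand} is $P$.

\smallskip
Lemma~\ref{lem:dual}, applied to $X'$ and $\B'=\ex(\I')$, now gives assertions
2, 3 and 5. It also gives $\dim P=\#\I'$, so the $Q_I$, $I\in\I'$, are
independent.
\end{proof}

The family $\I'=\I(X)$ gives the external theorem of \cite{HR}. The family
$\I'=\B(X)$ satisfies the hypothesis of assertion 6, with $\varepsilon=0$, and
gives \eqref{eq:central}. In that case Part~I also shows that the index of a
nonzero $f\in\CP(X)$ is a basis.

\section{Semi-internal zonotopal spaces}

\subsection{A review of the definitions}

A vector $b$ of a basis $B\in\B(X)$ is {\bf internally active} in $B$ if
$b=\max(X\bks\spn(B\bks b))$. Let $K$ be a final segment of $X$, so that $x\prec b$
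whenever $x\in X\bks K$ and $b\in K$. In \cite{HRX}, $K$ is an arbitrary
independent set, placed last in the order. We shall not need independence.

\begin{definition}[\cite{HRX}]
Let $\B_-(X,K)$ be the set of bases in which no vector of $K$ is internally
active, and let
\begin{align*}
\CP_-(X,K)&:=\CP(X)\cap\bigcap_{b\in K}\CP(X\bks b),\\
\CI_-(X,K)&:=\CI(X)+\Ideal\{p_{\eta_F}^{m(F)-1}:\ F\in\CF(X),\ K\not\subset F\},\\
\CJ_-(X,K)&:=\CJ_{\B_-(X,K)}(X),\qquad \CD_-(X,K):=\ker\CJ_-(X,K).
\end{align*}
\end{definition}

Note that $\CP(X\bks b)\subset\CP(X)$, and that $\CP(X\bks b)=0$ if
$\rank(X\bks b)<n$. The choice $K=\emptyset$ gives the central objects, and
$K=X$ gives the internal objects of \cite{HR}.

\subsection{Analysis of semi-internal zonotopal spaces}

\begin{theorem}\label{th:int}
Let $K$ be a final segment of $X$.
\begin{enumerate}
\item $\CP_-(X,K)=\ker\CI_-(X,K)$. In particular, this space depends on $K$ only
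through $\spn K$.
\item $\dim\CP_-(X,K)=\#\B_-(X,K)$. More precisely,
$$\dim(\CP_-(X,K)\cap\Pi_j^0)=\#\{B\in\B_-(X,K):\val(B)=j\}.$$
\item $\CD_-(X,K)=\Pi(V(\B_-(X,K)))$, and this space has dimension
$\#\B_-(X,K)$.
\item $\CP_-(X,K)\oplus\CJ_-(X,K)=\Pi$.
\item The pairing identifies $\CP_-(X,K)$ with $\CD_-(X,K)^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $F\in\CF(X)$, write $\partial_F:=D_{\eta_F}^{m(F)-1}$. By
\eqref{eq:leibniz},
\begin{equation}\label{eq:two}
\partial_Fp_Y=0\quad\text{if $Y\subset X$ omits at least two vectors of }X\bks F.
\end{equation}

{\bf Part I: $\CP_-(X,K)=\ker\CI_-(X,K)$.}
As in \cite{HRX}, this follows from \eqref{eq:central}. It suffices to show that
$$\CP(X\bks b)=\{f\in\CP(X):\ \partial_Ff=0\text{ whenever }b\notin F\in\CF(X)\}.$$
The inclusion $\subset$ holds by \eqref{eq:two}. If $X\bks b$ has rank $n$, its
facet hyperplanes belong to $\CF(X)$, and their multiplicities drop by one
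exactly when $b\notin F$. The right side then lies in
$\ker\CI(X\bks b)=\CP(X\bks b)$. Otherwise $F:=\spn(X\bks b)$ has $m(F)=1$, and
the right side is $0$.

\smallskip
{\bf Part II: $\dim(\CP_-(X,K)\cap\Pi_j^0)\le\#\{B\in\B_-(X,K):\val(B)=j\}$.}
Let $0\ne f\in\CP_-(X,K)\cap\Pi_j^0$. Since $f\in\CP(X)$, its index is a basis
$B$, and its remainder is a nonzero constant. Each division lowers the degree by
one and each restriction preserves it, so $\val(B)=j$.

Suppose that $b=x_{k+1}\in K$ is internally active in $B$, and put
$F:=\spn(B\bks b)$. Then $\eta_F\in W_k$, and all vectors of $X\bks F$ other than
$b$ are among $x_1,\dots,x_k$. Lemma~\ref{lem:div}(3) gives $\partial_Ff\ne0$,
contrary to Part~I. Hence $B\in\B_-(X,K)$.

Now choose one polynomial in $\CP_-(X,K)\cap\Pi_j^0$ for each index that occurs
there. As the remainders are constants, Lemma~\ref{lem:div}(2) shows that the
chosen polynomials span that space.

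\smallskip
{\bf Part III: $\CP_-(X,K)+\CJ_-(X,K)=\Pi$.}
We use induction on $\#K$; the case $K=\emptyset$ is in \eqref{eq:central}. Let
$K'$ be $K$ without its first element. Then $\CJ_-(X,K')\subset\CJ_-(X,K)$,
because $\B_-(X,K)\subset\B_-(X,K')$. Lemma~\ref{lem:corr} below shows that
$\CP_-(X,K')\subset\CP_-(X,K)+\CJ_-(X,K)$, which completes the induction.

\smallskip
The space $\CP_-(X,K)$ is graded, so Part~II gives
$\dim\CP_-(X,K)\le\#\B_-(X,K)$. By Part~III, Lemma~\ref{lem:dual} applies. It
gives assertions 3--5 and the total dimension, which forces equality in Part~II
for every $j$.
\end{proof}

\begin{lemma}\label{lem:corr}
Let $b:=\min K$ and $K':=K\bks b$. Let $\CF_b$ be the set of $F\in\CF(X)$ with
$b\notin F$ and $K'\subset F$. For $F\in\CF_b$, define
$$L_F:=p_{X\bks(F\cup b)},\qquad T_Ff:=\frac{\partial_Ff}{\partial_FL_F}\,L_F;$$
the denominator is a nonzero constant. Then, for every $f\in\CP_-(X,K')$,
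$$T_Ff\in\CJ_-(X,K)\qquad\text{and}\qquad
\pi_bf:=f-\sum_{F\in\CF_b}T_Ff\ \in\ \CP_-(X,K).$$
\end{lemma}

\begin{proof}
A basis disjoint from $X\bks(F\cup b)$ consists of $b$ and a basis for $F$. Since
$b=\max(X\bks F)$, the vector $b$ is internally active in it. Thus $L_F$, and
with it $T_Ff$, lies in $\CJ_-(X,K)$.

Let $Z$ be either $X$ or $X\bks c$ with $c\in K'$. We claim that, for
$g\in\CP(Z)$ and $F,G\in\CF_b$,
\begin{equation}\label{eq:lagrange}
T_Fg\in\CP(Z),\qquad
\partial_GT_Fg=\begin{cases}\partial_Fg,&G=F,\\0,&G\ne F.\end{cases}
\end{equation}
By linearity we may take $g=p_Y$, with $Y\subset Z$ and $\rank(Z\bks Y)=n$, and
we may assume that $\partial_Fp_Y\ne0$. By \eqref{eq:two}, $Z\bks Y$ then has
exactly one vector outside $F$. Hence $A:=(Z\bks Y)\cap F$ spans $F$. Since
$X\bks Z\subset K'\subset F$, we have $\#(Y\bks F)=m(F)-1$. So $\partial_Fp_Y$ is
a constant multiple of $p_{Y\cap F}$, and
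$$T_Fp_Y={\rm const}\cdot p_{Y\cap F}\,L_F={\rm const}\cdot p_{Z\bks(A\cup b)}.$$
This lies in $\CP(Z)$, because $A\cup b$ has rank $n$. If $G\ne F$, then $b$ and
some vector of $A$ are outside $G$, so $\partial_GT_Fp_Y=0$ by \eqref{eq:two}.
Finally, $\partial_F(p_{Y\cap F}L_F)=p_{Y\cap F}\,\partial_FL_F$ settles the case
$G=F$. This proves \eqref{eq:lagrange}.

Our $f$ lies in every one of the spaces $\CP(Z)$. By \eqref{eq:lagrange},
$\pi_bf\in\CP_-(X,K')$ and $\partial_G\pi_bf=0$ for all $G\in\CF_b$. The facet
hyperplanes that contain $K'$ but not $K$ are exactly those in $\CF_b$.
Therefore $\pi_bf\in\CP_-(X,K)$, by Part~I of the preceding proof.
\end{proof}

\begin{remark}\label{rem:basis}
The proof also produces a basis. If $K=\{b_1\prec\dots\prec b_r\}$, then
$\pi:=\pi_{b_1}\cdots\pi_{b_r}$ maps $\CP(X)$ into $\CP_-(X,K)$, and it changes
a polynomial only by a member of $\CJ_-(X,K)$. So $\pi$ is the projection of
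$\CP(X)$ onto $\CP_-(X,K)$ along that ideal. If $b\in K$ is internally active in
$B$ and $F=\spn(B\bks b)$, then $L_F$ divides $Q_B$, whence $\pi Q_B=0$. The
polynomials $\pi Q_B$, $B\in\B_-(X,K)$, therefore span $\CP_-(X,K)$, and by
Theorem~\ref{th:int}(2) they are a homogeneous basis for it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} A.~A. Akopyan and A.~A. Saakyan, \emph{A system of differential
equations that is related to the polynomial class of translates of a box spline},
Mat. Zametki \textbf{44} (1988), 705--724.

\bibitem{AP} F.~Ardila and A.~Postnikov, \emph{Combinatorics and geometry of
power ideals}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4357--4384;
correction, arXiv:1211.1368.

\bibitem{BDR} C.~de Boor, N.~Dyn and A.~Ron, \emph{On two polynomial spaces
associated with a box spline}, Pacific J. Math. \textbf{147} (1991), 249--267.

\bibitem{BR90} C.~de Boor and A.~Ron, \emph{On multivariate polynomial
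interpolation}, Constr. Approx. \textbf{6} (1990), 287--302.

\bibitem{BR91} C.~de Boor and A.~Ron, \emph{On polynomial ideals of finite
codimension with applications to box spline theory}, J. Math. Anal. Appl.
\textbf{158} (1991), 168--193.

\bibitem{BV} M.~Brion and M.~Vergne, \emph{Arrangements of hyperplanes I:
Rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{32} (1999), 715--741.

\bibitem{CL} C.~Crowley and M.~Larson, \emph{Cohomological aspects of power
ideals}, arXiv:2604.06601 (2026).

\bibitem{DM} W.~Dahmen and C.~A. Micchelli, \emph{On the local linear
independence of translates of a box spline}, Studia Math. \textbf{82} (1985),
243--263.

\bibitem{DR} N.~Dyn and A.~Ron, \emph{Local approximation by certain spaces of
exponential polynomials, approximation order of exponential box splines, and
related interpolation problems}, Trans. Amer. Math. Soc. \textbf{319} (1990),
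381--403.

\bibitem{G} B.~Gillespie, \emph{The generalized external order, and applications
to zonotopal algebra}, Ph.D. thesis, University of California, Berkeley, 2018.

\bibitem{HR} O.~Holtz and A.~Ron, \emph{Zonotopal algebra}, Adv. Math.
\textbf{227} (2011), 847--894.

\bibitem{HRX} O.~Holtz, A.~Ron and Z.~Xu, \emph{Hierarchical zonotopal spaces},
Trans. Amer. Math. Soc. \textbf{364} (2012), 745--766; arXiv:0910.5543.

\bibitem{L12} M.~Lenz, \emph{Hierarchical zonotopal power ideals}, European J.
Combin. \textbf{33} (2012), 1120--1141.

\bibitem{L16} M.~Lenz, \emph{Zonotopal algebra and forward exchange matroids},
Adv. Math. \textbf{294} (2016), 819--852.

\bibitem{Sz} A.~Szenes, \emph{Iterated residues and multiple Bernoulli
polynomials}, Internat. Math. Res. Notices (1998), no.~18, 937--956.

\end{thebibliography}

\end{document}
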